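\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
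\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ul}{\underline}

\begin{document}

\title{Cluster limit for observables and failure of the split property for Doplicher-Roberts fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a local net $\cA$ with the split property, it is a long-standing question whether its canonical field net $\cF(\cA)$ is split too. We show that the answer is negative. There is a Poincar\'e covariant, Haag dual net in four dimensions, with a mass gap, which satisfies energy nuclearity and is therefore split, while no inclusion of local algebras of $\cF(\cA)$ is split and a circle group of gauge transformations has no local implementers. We also identify the missing condition, for an arbitrary compact gauge group: a Bose field net is split if and only if the overlap between the vacuum and the product state, tested on observables spread over $k$ widely separated regions, decays at most exponentially in $k$.
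\end{abstract}

\section{Introduction}

In the algebraic approach to quantum field theory a model is specified by its net $\cA$ of local observables~\cite{Haag}. Charged fields and gauge symmetries are derived objects. The Doplicher-Roberts (DR) theorem produces from $\cA$ a canonical field net $\cF(\cA)$ and a compact group $G(\cA)$ such that $\cA=\cF(\cA)^{G(\cA)}$~\cite{DR}. If $\cF(\cA)$ has the split property, the gauge transformations can be implemented locally by unitaries, whose generators replace the smeared currents of Lagrangian field theory. This is the quantum Noether theorem of~\cite{Dop,DL,BDoL}.

\medskip
The hypothesis of that theorem concerns unobservable fields, so one would like to know whether
\begin{equation}\label{eq:question}
\cA \text{ is split}\quad\Longrightarrow\quad \cF(\cA)\text{ is split}.
\end{equation}
Doplicher proved in 1982 that the reverse implication always holds, and that~\eqref{eq:question} holds if the gauge group is finite and abelian~\cite{Dop}. Versions for finite groups and for finite index inclusions, in low dimensional settings, are given in~\cite[prop.\ 3.17]{Mue} and~\cite[prop.\ 3.6]{LR}. Buchholz and D'Antoni related the phase space properties of observables to those of charged fields, and found conditions under which the field net is nuclear~\cite{BD}. For diffeomorphism covariant nets on the circle the split property is automatic~\cite{MTW}. The general case has remained open. Doplicher and Piacitelli note that no sufficiently general conditions for~\eqref{eq:question} are known~\cite[sec.\ 3]{DP}, and Carpi and Conti record the implication itself as undecided~\cite[sec.\ 4]{CC}.

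\medskip
We show here that~\eqref{eq:question} is false, even if the split property of $\cA$ is strengthened to the energy nuclearity condition of~\cite{BDF}, and we find what has to be added to it.

To formulate this additional condition we adapt a construction from the work of Conti and Morsella on scaling limits of subsystems~\cite[sec.\ 2]{CM}. They lift a conditional expectation $E:\cF\to\cA$ pointwise to the scaling algebra of Buchholz and Verch~\cite{BV} and show that it descends to the scaling limit. In this way they compute the limit of a fixpoint net from the limit of the ambient net. We do the same with a different parameter, which is the distance between $k$ localization regions. In the resulting \emph{cluster limit} the field net becomes $\cF^{\otimes k}$, and the lifted expectation shows that the observables become
\begin{equation}\label{eq:Ak}
\cA_k=(\cF^{\otimes k})^G .
\end{equation}
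Since the regions can carry compensating charges, the nets $\cA_k$ see more and more of $\cF$ as $k$ grows.

To make this quantitative we consider the overlap $\chi_k\in[0,1]$ between the vacuum and the product state for a pair of commuting algebras of $\cA_k$. The split property of $\cA$ amounts to a statement about $\chi_1$. We prove that
\begin{equation}\label{eq:criterion}
\cF\text{ is split}\quad\Longleftrightarrow\quad \limsup_{k\to\infty}\chi_k^{1/k}>0\ \text{ for all pairs of regions}.
\end{equation}
A consequence is that $\cF$ is split whenever the mutual information of the observables grows at most linearly with the number of distant regions.

A counterexample to~\eqref{eq:question} is therefore a net in which $\chi_k$ is positive but decays faster than exponentially. We obtain one from multiplets of free fields, with $N_n$ complex fields of mass $n$ and gauge group $\prod_nU(N_n)$. As in~\cite{CM}, the average over the gauge group commutes with all second quantized maps that act trivially on the multiplet index. This leads to a nuclearity bound for every $\cA_k$ which does not depend on the multiplicities $N_n$. The split property of $\cF$, on the other hand, is destroyed when $N_n$ grows fast enough.

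\medskip
Several other ingredients are borrowed. Towers of free multiplets were used in~\cite{DP} to realize arbitrary compact gauge groups, with masses chosen so that the field net is split. That the singlet partition function of a vector model stays bounded as $N\to\infty$ is familiar in physics, see e.g.~\cite{SY}. The factorization of nuclear maps through modular operators comes from~\cite{BDL2,BDL3}. Compensating a charge at a large distance is a basic device of superselection theory~\cite{DHR,Haag}. Finally, the proof of~\eqref{eq:criterion} is an argument of quantum hypothesis testing under a symmetry, a subject developed for matrix algebras in~\cite{HMH}.

\medskip
The plan is the following. In section~\ref{sec:cluster} we construct the cluster limit and prove~\eqref{eq:Ak}. In section~\ref{sec:criterion} we prove~\eqref{eq:criterion}. Section~\ref{sec:example} contains the counterexample, and section~\ref{sec:final} describes what is left open.

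\section{Cluster limit for subsystems}\label{sec:cluster}

We first fix the setting. The letter $O$ denotes an open double cone in four dimensional Minkowski space. We write $D'$ for the interior of the spacelike complement of a region $D$, and $O_1\Subset O_2$ if $\bar O_1\subset O_2$. For a net $O\to\cF(O)$ and an open region $D$, we let $\cF(D)$ be the von Neumann algebra generated by the $\cF(O)$ with $O\subset D$.

\begin{Definition}\label{def:net}
A \emph{Bose field net with gauge symmetry} consists of an isotonous net $\cF$ of von Neumann algebras acting irreducibly on a Hilbert space $\cH$, commuting strongly continuous unitary representations $U$ of $\bR^4$ and $V$ of a compact group $G$, and a unit vector $\Omega$, such that:
\begin{itemize}
\item[(i)] $\alpha_a:=\Ad U(a)$ maps $\cF(O)$ onto $\cF(O+a)$, the spectrum of $U$ lies in the closed forward light cone, and $\Omega$ spans the $U$-invariant vectors;
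\item[(ii)] $\gamma_g:=\Ad V(g)$ maps each $\cF(O)$ onto itself, and $V(g)\Omega=\Omega$;
\item[(iii)] $\Omega$ is cyclic for each $\cF(O)$;
\item[(iv)] $\cF(O)'=\cF(O')$ for each $O$ (Haag duality).
\end{itemize}
\end{Definition}

We put $\omega=\langle\Omega,\,\cdot\,\Omega\rangle$ and $E=\int_G\gamma_g\,dg$. The observables of a region $D$ are $\cA(D):=\cF(D)^G=E(\cF(D))$. If $D$ is disconnected, this algebra contains also the operators that carry a charge from one component to another. The vacuum representation of $\cA$ is its restriction to the space $\cH_0$ of $V$-invariant vectors.

An inclusion of von Neumann algebras is \emph{split} if it has an intermediate type I factor. A net has the \emph{split property} if, in its vacuum representation, the inclusion associated to each pair $O_1\Subset O_2$ is split.

\medskip
Let $\cM$, $\cN$ be commuting unital $*$-algebras on a Hilbert space with a distinguished unit vector $\Omega$. Their algebraic tensor product $\cM\odot\cN$ has two representations and two states,
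\begin{equation*}
\pi(x\otimes y)=xy,\quad \pi_\otimes(x\otimes y)=x\otimes y,\qquad
\omega(x\otimes y)=\omega(xy),\quad \varphi(x\otimes y)=\omega(x)\omega(y).
\end{equation*}
We define the \emph{overlap}
\begin{equation}\label{eq:overlap}
\chi(\cM,\cN):=1-\tfrac12\|\omega-\varphi\|=\inf_{0\le p\le 1}\big(\omega(1-p)+\varphi(p)\big),
\end{equation}
where both expressions refer to the C$^*$-algebra generated by $(\pi\oplus\pi_\otimes)(\cM\odot\cN)$. A functional that factors through a quotient of a C$^*$-algebra has the same norm on the algebra and on the quotient. Hence $\chi$ can be computed in any C$^*$-completion on which both states are continuous. By Kaplansky's density theorem, $\chi$ does not change if $\cM$ and $\cN$ are replaced by their weak closures, and $\chi=0$ if $\pi$ and $\pi_\otimes$ are disjoint.

The next lemma is a variant of Buchholz's results on product states~\cite{Buc}. It does not require the local algebras to be factors.

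\begin{Lemma}\label{lem:overlap}
Let $O_0\Subset O_1\Subset O_2\Subset O_3$. If $\chi(\cF(O_1),\cF(O_2'))>0$, then $\cF(O_0)\subset\cF(O_3)$ is split.
\end{Lemma}

\begin{proof}
Since $\pi$ and $\pi_\otimes$ are not disjoint, there is a bounded operator $X\neq0$ from $\cH\otimes\cH$ to $\cH$ with $X(x\otimes y)=xyX$ for $x\in\cF(O_1)$, $y\in\cF(O_2')$. Let $\mathcal I$ be the space of operators satisfying this relation for $x\in\cF(O_0)$, $y\in\cF(O_3')$. Let $z$ be the projection onto the closed span of their ranges, which commutes with $\cF(O_0)\vee\cF(O_3')$.

For small $a\in\bR^4$ we have $U(a)X(U(a)\otimes U(a))^*\in\mathcal I$, so that $(1-z)U(a)X=0$. By the spectrum condition this holds for all $a$. The mean ergodic theorem then gives $(1-z)P_\Omega X=0$, where $P_\Omega$ projects onto $\bC\Omega$. Now $X^*\Omega\ne0$, because $X^*x\Omega=(x\otimes1)X^*\Omega$ and $\Omega$ is cyclic for $\cF(O_1)$. Thus $z\Omega=\Omega$, and by cyclicity $z=1$.

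The same argument applies to $X^*$, since $U\otimes U$ satisfies the spectrum condition and its invariant vectors are the multiples of $\Omega\otimes\Omega$. Therefore the ranges of the adjoints of the elements of $\mathcal I$ span $\cH\otimes\cH$. This proves that $\pi$ and $\pi_\otimes$ are quasi-equivalent on $\cF(O_0)\odot\cF(O_3')$.

The vectors $\Omega$ and $\Omega\otimes\Omega$ are cyclic and separating for the two generated von Neumann algebras; for the first one, note that $O_0'\cap O_3$ contains a double cone. So there is a unitary $W:\cH\to\cH\otimes\cH$ with $WxyW^*=x\otimes y$. The type I factor $W^*(B(\cH)\otimes1)W$ contains $\cF(O_0)$ and commutes with $\cF(O_3')$, hence it is contained in $\cF(O_3)$.
\end{proof}

We now construct the cluster limit. An operator is called $G$-finite if its orbit under $\gamma$ spans a finite dimensional space. Let $\fF^0(D)$ be the $*$-algebra generated by the $G$-finite elements of the algebras $\cF(O)$, $O\subset D$, and let $\fF(D)$ be its norm closure. By the Peter-Weyl theorem $\fF^0(D)$ is weakly dense in $\cF(D)$. The action of $G$ on $\fF(D)$ is pointwise norm continuous.

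Fix a spatial unit vector $e$ and an integer $k\geq1$. To $X=F_1\otimes\dots\otimes F_k\in\fF^0(D)^{\odot k}$ we associate the bounded function
\begin{equation*}
\ul X_\lambda:=\alpha_{\lambda e}(F_1)\,\alpha_{2\lambda e}(F_2)\cdots\alpha_{k\lambda e}(F_k),\qquad\lambda>0,
\end{equation*}
and we extend this assignment by linearity. Functions that agree for large $\lambda$ are identified. By locality, $X\to\ul X$ is then a $*$-homomorphism.

\begin{Definition}
The \emph{cluster algebra} $\ul\fF_k(D)$ is the range of this homomorphism. The \emph{observable cluster algebra} $\ul\fA_k(D)$ is the subalgebra of functions whose values are gauge invariant for large $\lambda$. We omit $D$ when $D=\bR^4$.
\end{Definition}

Following~\cite{CM}, we lift the conditional expectation by setting
\begin{equation*}
\ul E(\ul X)_\lambda:=E(\ul X_\lambda).
\end{equation*}
We also write $E_k=\int_G\gamma_g^{\otimes k}\,dg$ for the average over the diagonal action of $G$ on $B(\cH^{\otimes k})$.

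\begin{Proposition}\label{prop:limit}
The limit $\ul\omega(\ul X):=\lim_{\lambda\to\infty}\omega(\ul X_\lambda)$ exists on $\ul\fF_k$, and its GNS representation acts on $\cH^{\otimes k}$ by $\pi_k(\ul X)=X$. The map $\ul E$ is a conditional expectation of $\ul\fF_k(D)$ onto $\ul\fA_k(D)$, and $\pi_k\circ\ul E=E_k\circ\pi_k$. Consequently
\begin{equation*}
\cA_k(D):=\pi_k(\ul\fA_k(D))''=\big(\cF(D)^{\bar\otimes k}\big)^G .
\end{equation*}
\end{Proposition}

\begin{proof}
For $X=F_1\otimes\dots\otimes F_k$, translation invariance gives $\omega(\ul X_\lambda)=\omega(F_1Y_\lambda)$, where $Y_\lambda=\alpha_{\lambda e}(F_2)\cdots\alpha_{(k-1)\lambda e}(F_k)$. The family $Y_\lambda$ is bounded and eventually commutes with each local operator. By irreducibility its weak limit points are scalars, so that $\omega(F_1Y_\lambda)-\omega(F_1)\omega(Y_\lambda)\to0$. By induction on $k$,
\begin{equation}\label{eq:clustering}
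\lim_{\lambda\to\infty}\omega(\ul X_\lambda)=\omega^{\otimes k}(X).
\end{equation}
As $\Omega^{\otimes k}$ is cyclic for $\fF^0(\bR^4)^{\odot k}$, the first assertion follows.

Each $X\in\fF^0(D)^{\odot k}$ is $G$-finite for the diagonal action, so $E_k(X)$ belongs to $\fF^0(D)^{\odot k}$. Since $\gamma$ commutes with $\alpha$, we get $\ul E(\ul X)=\ul{E_k(X)}$. Thus $\ul E$ maps $\ul\fF_k(D)$ into $\ul\fA_k(D)$. It is clearly a conditional expectation onto it, and it descends to $E_k$. The last formula follows from the normality of $E_k$.
\end{proof}

For $O_1\Subset O_2$ we define, with respect to the vector $\Omega^{\otimes k}$,
\begin{equation*}
\chi_k(O_1,O_2):=\chi\big(\cA_k(O_1),\cA_k(O_2')\big).
\end{equation*}
This number is determined by limits of vacuum expectation values of observables.

It will be convenient to compute it in the following way. Let $\fC:=\fF(O_1)\otimes_{\max}\fF(O_2')$, with its states $\omega$ and $\varphi$. Let $\fC_k$ be the $k$-fold maximal tensor power of $\fC$, with the states $\omega_k:=\omega^{\otimes k}$ and $\varphi_k:=\varphi^{\otimes k}$. The group $G\times G$ acts on $\fC$ by $\sigma_{(g,g')}=\gamma_g\otimes\gamma_{g'}$, and diagonally on $\fC_k$. These actions are pointwise norm continuous and preserve $\varphi$ and $\varphi_k$. By averaging, the $*$-algebra
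\begin{equation*}
\fD:=\big(\fF^0(O_1)^{\odot k}\big)^G\odot\big(\fF^0(O_2')^{\odot k}\big)^G
\end{equation*}
is dense in the fixpoint algebra $\fC_k^{G\times G}$. Proposition~\ref{prop:limit} and the comments after~\eqref{eq:overlap} then give
\begin{equation}\label{eq:chik}
\chi_k(O_1,O_2)=\inf\big\{\omega_k(1-p)+\varphi_k(p)\,:\,p\in\fC_k^{G\times G},\ 0\le p\le1\big\}.
\end{equation}

We compare this with the overlap at finite distances. Consider the regions
\begin{equation}\label{eq:regions}
R_{k,\lambda}:=\bigcup_{j=1}^k(O_1+j\lambda e),\qquad S_{k,\lambda}:=\bigcap_{j=1}^k(O_2+j\lambda e)'.
\end{equation}

\begin{Proposition}\label{prop:finite}
One has $\limsup_{\lambda\to\infty}\chi\big(\cA(R_{k,\lambda}),\cA(S_{k,\lambda})\big)\le\chi_k(O_1,O_2)$.
\end{Proposition}

\begin{proof}
Let $Z=\sum_iX_i\otimes Y_i\in\fD$, with $X_i$ and $Y_i$ invariant. For large $\lambda$, the element $Z_\lambda:=\sum_i(\ul{X_i})_\lambda\otimes(\ul{Y_i})_\lambda$ belongs to $\cA(R_{k,\lambda})\odot\cA(S_{k,\lambda})$. By~\eqref{eq:clustering}, $\omega(Z_\lambda)\to\omega_k(Z)$ and $\varphi(Z_\lambda)\to\varphi_k(Z)$.

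Consider the C$^*$-algebra of bounded functions of $\lambda$ with values in $B(\cH)\oplus B(\cH\otimes\cH)$, modulo those vanishing at infinity. The translations by $j\lambda e$, followed by $\pi\oplus\pi_\otimes$, define $*$-homomorphisms of the $2k$ tensor factors of $\fC_k$ into this algebra. Their ranges commute by locality, so they combine to a $*$-homomorphism of $\fC_k$. Hence $\limsup_\lambda\|(\pi\oplus\pi_\otimes)(Z_\lambda)\|\le\|Z\|$. It follows that
\begin{equation*}
|(\omega_k-\varphi_k)(Z)|\le 2\|Z\|\,\liminf_{\lambda\to\infty}\Big(1-\chi\big(\cA(R_{k,\lambda}),\cA(S_{k,\lambda})\big)\Big),
\end{equation*}
and taking the supremum over the unit ball of $\fD$ gives the statement.
\end{proof}

\section{Split property of the fields in terms of observables}\label{sec:criterion}

We can now characterize the split property of $\cF$. No restriction is placed on the compact group $G$.

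\begin{Theorem}\label{thm:criterion}
For a Bose field net with gauge symmetry the following are equivalent:
\begin{itemize}
\item[(i)] $\cF$ has the split property;
\item[(ii)] for each $O_1\Subset O_2$ there is $c>0$ such that $\chi_k(O_1,O_2)\geq c^k$ for all $k$;
\item[(iii)] for each $O_1\Subset O_2$ one has $\limsup_k\chi_k(O_1,O_2)^{1/k}>0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Assume (i). An intermediate type I factor shows that $\varphi$ extends to a normal state of $\cF(O_1)\vee\cF(O_2')$. Since $\Omega$ is cyclic and separating for this algebra, that state is induced by a vector $\eta$ in the natural cone, and $t:=\langle\Omega,\eta\rangle>0$. The states $\omega_k$ and $\varphi_k$ are induced by $\Omega^{\otimes k}$ and $\eta^{\otimes k}$ in the same representation of $\fC_k$. Therefore $\|\omega_k-\varphi_k\|\le2(1-t^{2k})^{1/2}$, and $\chi_k\geq t^{2k}/2$. This proves (ii), which trivially implies (iii).

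To see that (iii) implies (i), it suffices by lemma~\ref{lem:overlap} to show that
\begin{equation}\label{eq:implication}
\chi(\cF(O_1),\cF(O_2'))=0\quad\Longrightarrow\quad\lim_{k\to\infty}\chi_k(O_1,O_2)^{1/k}=0 .
\end{equation}
Suppose the left hand side holds, and fix $0<\varepsilon<1/4$. There is $p\in\fC$ with $0\le p\le1$, $\omega(1-p)<\varepsilon$ and $\varphi(p)<\varepsilon$. By continuity, the inequality $\omega(1-\sigma_u(p))<\varepsilon$ holds for all $u$ in an open neighbourhood $\cV$ of the identity of $G\times G$. Let $v>0$ be the Haar measure of $\cV$. The important point is that $v$ does not depend on $k$.

We first take a majority vote over the $k$ copies. Put $p_1=p$, $p_0=1-p$, and
\begin{equation*}
q:=\sum_{i_1+\dots+i_k>k/2}p_{i_1}\otimes\dots\otimes p_{i_k}\in\fC_k .
\end{equation*}
Then $0\le q\le1$, and $1-q$ is the sum over the remaining indices. Each term of $q$ has at least $k/2$ factors $p$, and each term of $1-q$ has at least $k/2$ factors $1-p$. With $\tau:=2^k\varepsilon^{k/2}<1$ we obtain
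\begin{equation*}
\varphi_k(q)\le\tau,\qquad\omega_k(1-\sigma_u(q))\le\tau\quad(u\in\cV).
\end{equation*}

Next we make this test gauge invariant. Define
\begin{equation*}
\bar q:=\int_{G\times G}\sigma_u(q)\,du,\qquad q_\cV:=\frac1v\int_\cV\sigma_u(q)\,du .
\end{equation*}
Then $\bar q\geq v\,q_\cV$ and $\omega_k(1-q_\cV)\le\tau$. Moreover $\varphi_k(\bar q)\le\tau$, because $\varphi_k$ is invariant. For $\kappa>0$, the element $\tilde p:=\bar q(\bar q+\kappa)^{-1}$ lies in $\fC_k^{G\times G}$ and satisfies $0\le\tilde p\le1$ and $\tilde p\le\bar q/\kappa$. Furthermore
\begin{equation*}
1-\tilde p=\kappa(\bar q+\kappa)^{-1}\le\kappa(v\,q_\cV+\kappa)^{-1}\le1-q_\cV+\kappa/v .
\end{equation*}
The first inequality holds because inversion reverses the operator order, and the second because $x\to\kappa/(vx+\kappa)$ is convex on $[0,1]$. Choosing $\kappa=\sqrt\tau$, we get from~\eqref{eq:chik}
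\begin{equation*}
\chi_k(O_1,O_2)\le\omega_k(1-\tilde p)+\varphi_k(\tilde p)\le(2+v^{-1})\sqrt\tau .
\end{equation*}
Thus $\limsup_k\chi_k^{1/k}\le(4\varepsilon)^{1/4}$. As $\varepsilon$ is arbitrary, \eqref{eq:implication} follows.
\end{proof}

The theorem yields a sufficient condition that refers only to finite distances. Let $I(\cM,\cN)$ denote the mutual information, that is, Araki's relative entropy of $\omega$ with respect to $\varphi$.

\begin{Corollary}\label{cor:mutual}
Suppose that for each $O_1\Subset O_2$ there is a constant $C$ such that, with the regions~\eqref{eq:regions},
\begin{equation*}
\liminf_{\lambda\to\infty}I\big(\cA(R_{k,\lambda}),\cA(S_{k,\lambda})\big)\le Ck
\end{equation*}
for infinitely many $k$. Then $\cF$ has the split property.
\end{Corollary}

\begin{proof}
For two probability measures $P$, $Q$ with relative entropy $S$ and any event $B$, the Bretagnolle-Huber inequality~\cite{BH} gives $P(B^c)+Q(B)\geq\frac12e^{-S}$. We apply it to the two-point distributions that $\omega$ and $\varphi$ assign to a test $0\le p\le 1$. By monotonicity of the relative entropy we get $\chi\geq\frac12e^{-I}$. Proposition~\ref{prop:finite} then gives $\chi_k\geq\frac12e^{-Ck}$ for infinitely many $k$, and theorem~\ref{thm:criterion} applies.
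\end{proof}

\begin{Remark}
If a field net contains Fermi fields, its Bose part is its fixpoint net under $\bZ_2$. By Doplicher's theorem for finite abelian groups~\cite{Dop}, one is split exactly when the other is. The above results can then be applied to the Bose part.
\end{Remark}

\section{Free multiplets and Doplicher-Roberts reconstruction}\label{sec:example}

In this section we construct a net all of whose cluster limits are split, although its canonical field net is not.

\subsection{General properties}

Let $\fh_m=L^2(\bR^3,d^3p)$ be the one-particle space of the scalar field of mass $m>0$, with energy $h=(p^2+m^2)^{1/2}$ and position operators $x_j=i\partial/\partial p_j$. If $O$ is based on a ball $B$ in the time zero plane, the real subspace $\cK_m(O)$ is the closure of the set of vectors $h^{-1/2}\hat f+ih^{1/2}\hat g$, with $f,g$ real test functions supported in $B$. Other regions are reached by Poincar\'e covariance and additivity. We use the following standard facts~\cite{Ara,EO,BiWi}.
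\begin{itemize}
\item[(a)] For $D$ a double cone or a wedge, $\cK_m(D)$ is a standard subspace with symplectic complement $\cK_m(D')$. We denote its modular operator by $\delta_D$.
\item[(b)] For the wedge $W=\{x_1>|x_0|\}$ one has $\delta_W=e^{-2\pi b_1}$, where $b_j=h^{1/2}x_jh^{1/2}$ are the boost generators.
\item[(c)] If $\cK$ is a standard subspace with modular operator $\delta$, the von Neumann algebra generated by its Weyl operators has the Fock vacuum as a cyclic and separating vector. Its modular operator is the second quantization $\Gamma(\delta)$, and its commutant is the algebra of the symplectic complement.
\end{itemize}

We put $N_n=2^{n^2}$ and
\begin{equation*}
\fh=\bigoplus_{n\geq1}\fh_n\otimes\bC^{2N_n},\qquad\cK(O)=\bigoplus_{n\geq1}\cK_n(O)\otimes\bR^{2N_n},\qquad G=\prod_{n\geq1}U(N_n).
\end{equation*}
Here $U(N)$ acts on $\bR^{2N}=\bC^N$ by orthogonal transformations, so that on the complexification $\bC^{2N}$ it acts by $g\oplus\bar g$. From now on $\cH$ is the Bose Fock space over $\fh$, $\cF(O)$ is generated by the Weyl operators of $\cK(O)$, and $\cA=\cF^G$. By (a) and (c), $\cF$ satisfies definition~\ref{def:net}. It is Poincar\'e covariant and has a mass gap, and $G$ is compact, connected and metrizable.

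\begin{Proposition}\label{prop:DR}
The net $\cA$ satisfies Haag duality on $\cH_0$. There is a closed normal subgroup $L$ of $G(\cA)$, with $G(\cA)/L\cong G$, such that $\cF$ is isomorphic to the fixpoint net $\cF(\cA)^L$.
\end{Proposition}

\begin{proof}
Duality for the observables of an unbroken gauge symmetry goes back to~\cite{DHR}; we recall an argument. For a wedge $W$, the algebra $\cA(W)$ is generated by the $\cA(O)$ with $\bar O\subset W$, since these double cones form a directed set and $E$ is normal. By Takesaki's theorem the modular conjugation of $\cF(W)$ restricts on $\cH_0$ to that of $\cA(W)$. Hence wedge duality holds on $\cH_0$.

Let now $a\in B(\cH_0)$ commute with all the $\cA(O_1)$, $O_1\subset O'$. For each wedge $W\supset O$ there is then $a_W\in\cA(W)$ whose restriction to $\cH_0$ is $a$. If $W_1'\cap W_2'$ contains a double cone, $\Omega$ is separating for $\cF(W_1)\vee\cF(W_2)$, and so $a_{W_1}=a_{W_2}$. The wedges containing $O$ form a connected family. Therefore $a_W$ does not depend on $W$, and it lies in $\bigcap_{W\supset O}\cF(W)=\cF(O)$. Being gauge invariant, it lies in $\cA(O)$.

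Borchers' property holds for $\cA$ by~\cite{Bor}, so the results of~\cite[sec.\ 3]{DR} apply. The pair $(\cF,G)$ is a normal field system with gauge symmetry in the sense of that reference. Every such system is obtained from the complete one, $\cF(\cA)$, by taking the fixpoints under a closed normal subgroup $L$ and restricting to the $L$-invariant vectors.
\end{proof}

\subsection{An estimate on the one-particle space}

The usual nuclearity estimates for free fields~\cite{BW} bound the coefficients of a local vector in an occupation number basis. This is too wasteful here, because a singlet is a sum of a number of such basis vectors that grows with $N_n$. We need instead a factorization through a trace class operator on Hilbert space. The bound on the operator norm below is essentially in~\cite{BDL2}, see also~\cite{BDL3}. Let $O_r$ be the double cone based on the ball of radius $r$ about the origin.

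\begin{Lemma}\label{lem:oneparticle}
There is a constant $C$ with the following property. Let $m\geq1$, $r>0$ and $0<\beta\le1$, and put $\theta=\arctan(\beta/r)$, $s=\theta/2\pi$, $\delta=\delta_{O_r}$. Then $e^{-2\beta h}\delta^{-s}$ extends to a trace class operator $T_m$ on $\fh_m$, with
\begin{equation*}
\|T_m\|\le e^{-\beta m},\qquad\|T_m\|_1\le C(1+r)^4\beta^{-15/2}e^{-\beta m/2}.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $\xi\in D(\delta^s)$ and $\eta=e^{-\beta h}\xi$. We first show that
\begin{equation}\label{eq:cosh}
\|\cosh(\theta b_j)\eta\|\le\|\delta^s\xi\|,\qquad j=1,2,3 .
\end{equation}
By rotation invariance we may take $j=1$. The wedge $W_+=\{x_1+r>|x_0|\}$ contains $O_r$, so that $\delta_{W_+}\le\delta$ as quadratic forms. Since $2s<1$, operator monotonicity gives $\|\delta_{W_+}^s\xi\|\le\|\delta^s\xi\|$. In view of (b), this says that $\psi:=e^{-irp_1}\xi$ belongs to $D(e^{-\theta b_1})$ and that $\|e^{-\theta b_1}\psi\|\le\|\delta^s\xi\|$.

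We pass to the rapidity $\vartheta$, defined by $p_1=\mu\sinh\vartheta$ and $h=\mu\cosh\vartheta$, with $\mu=(m^2+p_2^2+p_3^2)^{1/2}$. Multiplication by $h^{1/2}$ identifies $\fh_m$ with $L^2(d\vartheta\,dp_2\,dp_3)$ and turns $b_1$ into $i\partial_\vartheta$. The domain of $e^{-\theta b_1}$ becomes the Hardy space of the strip $-\theta<\operatorname{Im}\vartheta<0$, and $e^{-\theta b_1}$ is the evaluation on the lower boundary. Now $\eta=M\psi$, where $M(\vartheta)=\exp(-\beta\mu\cosh\vartheta+ir\mu\sinh\vartheta)$ is entire and satisfies
\begin{equation*}
|M(\vartheta-i\phi)|=\exp\big(-\mu\cosh\vartheta\,(\beta\cos\phi-r\sin\phi)\big)\le1,\qquad\vartheta\in\bR,\ 0\le\phi\le\theta .
\end{equation*}
Thus $\eta\in D(e^{-\theta b_1})$ and $\|e^{-\theta b_1}\eta\|\le\|\delta^s\xi\|$. The wedge $\{r-x_1>|x_0|\}$ gives the same bound for $e^{\theta b_1}\eta$, and~\eqref{eq:cosh} follows.

In particular $\|\eta\|\le\|\delta^s\xi\|$, which proves the bound on $\|T_m\|$. Also, $\|b_j^l\eta\|\le C\theta^{-l}\|\delta^s\xi\|$ for $0\le l\le4$, where $C$ denotes from now on a changing absolute constant. We have
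\begin{equation*}
x_j=h^{-1}b_j-\tfrac i2\,p_jh^{-2}.
\end{equation*}
As functions of the rapidity in the direction $j$, the coefficients $h^{-1}$ and $p_jh^{-2}$ have derivatives of each order bounded uniformly in $\mu\geq1$. Therefore $x_j^4=\sum_{l\le4}a_l\,b_j^l$, with multiplication operators $a_l$ that are bounded uniformly in $m\geq 1$. Writing $\langle x\rangle=(1+|x|^2)^{1/2}$, and using $\beta/(1+r)\le\theta\le\pi/2$, we conclude that
\begin{equation}\label{eq:weighted}
\|\langle x\rangle^4e^{-\beta h}\xi\|\le C(1+r)^4\beta^{-4}\|\delta^s\xi\| .
\end{equation}

Finally, by~\cite[thm.\ XI.21]{RS}, on $L^2(\bR^3)$ one has $\|g(p)f(x)\|_1\le C\|\langle p\rangle^2g\|_2\,\|\langle x\rangle^2f\|_2$. Since $h\geq(m+|p|)/2$, this gives
\begin{equation*}
\|e^{-\beta h}\langle x\rangle^{-4}\|_1\le Ce^{-\beta m/2}\,\|\langle p\rangle^2e^{-\beta|p|/2}\|_2\le C\beta^{-7/2}e^{-\beta m/2}.
\end{equation*}
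The factorization $e^{-2\beta h}\delta^{-s}=(e^{-\beta h}\langle x\rangle^{-4})(\langle x\rangle^4e^{-\beta h}\delta^{-s})$ and~\eqref{eq:weighted} complete the proof.
\end{proof}

\subsection{Nuclearity of the observables}

For a local net in its vacuum representation, with Hamiltonian $H$, let $\Theta_{\beta,O}$ be the map $A\to e^{-\beta H}A\Omega$ on the algebra of $O$. We use the theorem of Buchholz, D'Antoni and Fredenhagen~\cite{BDF}: if for each $O$ there are constants $\beta_0,\nu>0$ such that $\Theta_{\beta,O}$ is nuclear with $\|\Theta_{\beta,O}\|_1\le\exp\big((\beta_0/\beta)^\nu\big)$ for small $\beta$, then the net has the split property.

\begin{Theorem}\label{thm:nuclear}
There is a constant $C$ such that, for all $k\geq1$, $r>0$ and $0<\beta\le1$, the map $\Theta_{2\beta,O_r}$ of the net $\cA_k$ is nuclear and
\begin{equation}\label{eq:nuclear}
\log\|\Theta_{2\beta,O_r}\|_1\le C\,k^2(1+r)^8\beta^{-17}.
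\end{equation}
In particular $\cA=\cA_1$ and all its cluster limits have the split property.
\end{Theorem}

\begin{proof}
By proposition~\ref{prop:limit}, $\cA_k$ is the fixpoint net under $G$ of the free net built over $\fh\otimes\bC^k$. Let $\cH_{0,k}$ be the space of $G$-invariant vectors in the corresponding Fock space. Let $\Delta$ be the modular operator of $\cF(O_r)^{\bar\otimes k}$. With the notation of lemma~\ref{lem:oneparticle}, define the contraction
\begin{equation*}
T:=\bigoplus_{n\geq1}T_n\otimes1_{\bC^{2N_n}}\otimes1_{\bC^k}.
\end{equation*}
By (c) we have $e^{-2\beta H}\Psi=\Gamma(T)\Delta^s\Psi$ for every $\Psi$ in the algebraic Fock space over the domain of the $s$-th power of the one-particle modular operator. This is a core for $\Delta^s$, so the identity holds on $D(\Delta^s)$.

Both $\Delta$ and $\Gamma(T)$ commute with $G$, hence with the projection onto $\cH_{0,k}$, which implements $E_k$. For $A\in\cA_k(O_r)$, the vector $\Delta^sA\Omega$ therefore lies in $\cH_{0,k}$, and its norm is at most $\|A\|$. So $\Theta_{2\beta,O_r}$ is a contraction into $\cH_{0,k}$ followed by the restriction of $\Gamma(T)$, and
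\begin{equation*}
\|\Theta_{2\beta,O_r}\|_1\le\Tr_{\cH_{0,k}}\Gamma(|T|)=\prod_{n\geq1}z_n .
\end{equation*}
Here $z_n$ is the trace over the $U(N_n)$-invariant vectors in the Fock space of the $n$-th multiplet. The trace factorizes because $G$ is the full product of the groups $U(N_n)$.

Fix $n$, and let $t=(t_i)$ be the eigenvalues of $|T_n|\otimes1_{\bC^k}$, so that $t_i\le\|T_n\|<1$ and $\sum_it_i=k\|T_n\|_1$. Cauchy's identity reads $\prod_{i,j}(1-t_iy_j)^{-1}=\sum_\rho s_\rho(t)s_\rho(y)$, where $s_\rho$ are the Schur functions~\cite[sec.\ I.4]{Mac}. Evaluated on the eigenvalues of $g\in U(N)$, these are distinct irreducible characters if the partition $\rho$ has length $\ell(\rho)\le N$, and they vanish otherwise. By orthogonality of characters,
\begin{equation*}
z_n=\int_{U(N_n)}\prod_i|\det(1-t_ig)|^{-2}\,dg=\sum_{\ell(\rho)\le N_n}s_\rho(t)^2\le\prod_{i,j}(1-t_it_j)^{-1}.
\end{equation*}
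The right hand side does not depend on $N_n$. By lemma~\ref{lem:oneparticle},
\begin{equation*}
\sum_n\log z_n\le\sum_n\frac{k^2\|T_n\|_1^2}{1-\|T_n\|^2}\le\frac{Ck^2(1+r)^8\beta^{-15}}{1-e^{-2\beta}}\sum_{n\geq1}e^{-\beta n},
\end{equation*}
which gives~\eqref{eq:nuclear}. Every double cone is contained in some $O_r$, so the theorem of~\cite{BDF} applies.
\end{proof}

\subsection{On the local implementation of gauge transformations}

We turn to the fields. For $\phi\in\bR$, let $g_\phi\in G$ be the element all of whose components equal $e^{i\phi}1$.

\begin{Proposition}\label{prop:singular}
Let $O_1$ and $O_2$ be spacelike separated double cones, and let $e^{i\phi}\neq1$. Neither of the functionals
\begin{equation*}
xy\to\omega(x)\omega(y),\qquad xy\to\omega(\gamma_{g_\phi}(x)y),\qquad x\in\cF(O_1),\ y\in\cF(O_2),
\end{equation*}
extends to a normal state of $\cF(O_1)\vee\cF(O_2)$.
\end{Proposition}

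\begin{proof}
After a Poincar\'e transformation, $O_1$ and $O_2$ contain double cones based on balls $B_1$ and $B_2$ in the time zero plane. Choose non-zero test functions $f_i\geq0$ supported in $B_i$, and let $d$ be the diameter of $B_1\cup B_2$. Let $\xi_{n,i}\in\cK_n(O_i)$ be the unit vector proportional to $h^{-1/2}\hat f_i$, and put $w_n=\langle\xi_{n,1},\xi_{n,2}\rangle$.

From $h^{-1}=\frac2\pi\int_0^\infty(h^2+u^2)^{-1}du$ we see that $h^{-1}$ is the convolution with
\begin{equation*}
\frac1{2\pi^2|x|}\int_0^\infty e^{-|x|\sqrt{m^2+u^2}}\,du\ \geq\ \frac{e^{-m|x|}}{2\pi^2|x|^2}.
\end{equation*}
Since moreover $h\geq1$, there is $c>0$ with $w_n\geq c\,e^{-nd}$ for all $n$. Hence $N_nw_n^2\to\infty$.

Let $\Phi$ be the Segal field, normalized by $\omega(\Phi(\xi)^2)=\|\xi\|^2$. Let $e_1,\dots,e_{N_n}$ be the standard basis of $\bC^{N_n}$, regarded as vectors of $\bR^{2N_n}$. The operators
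\begin{equation*}
X_{n,a}=\Phi(\xi_{n,1}\otimes e_a),\qquad Y_{n,a}=\Phi(\xi_{n,2}\otimes e_a)
\end{equation*}
commute strongly, and they are affiliated with $\cF(O_1)$ and $\cF(O_2)$ respectively. In the vacuum, the pairs $(X_{n,a},Y_{n,a})$, $a=1,\dots,N_n$, are independent centred Gaussian pairs with unit variances and covariance $w_n$.

Suppose that one of the two functionals has a normal extension $\omega'$. Evaluating it on Weyl operators, we find that in the state $\omega'$ the same description holds with covariance $tw_n$, where $t=0$ in the first case and $t=\cos\phi$ in the second. In both cases $t<1$. Consider
\begin{equation*}
Z_n:=\frac1{N_nw_n}\sum_{a=1}^{N_n}X_{n,a}Y_{n,a}.
\end{equation*}
Its mean is $1$ in $\omega$ and $t$ in $\omega'$. In both states its variance is at most $2/(N_nw_n^2)$, which tends to zero. Let $P_n\in\cF(O_1)\vee\cF(O_2)$ be the spectral projection of $Z_n$ for the half-line $(-\infty,(1+t)/2]$. By Chebyshev's inequality, $\omega(P_n)\to0$ and $\omega'(P_n)\to1$. But $\Omega$ is separating for $\cF(O_1)\vee\cF(O_2)$, so $P_n\to0$ strongly. This contradicts the normality of $\omega'$.
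\end{proof}

Putting the pieces together, we obtain the negative answer to~\eqref{eq:question}.

\begin{Theorem}\label{thm:main}
The net $\cA$ is Poincar\'e covariant and Haag dual, has a mass gap, satisfies the nuclearity bound~\eqref{eq:nuclear} and has the split property. Its canonical field net $\cF(\cA)$ has the following properties, for every pair of double cones $O\subset\tilde O$:
\begin{itemize}
\item[(i)] the inclusion $\cF(\cA)(O)\subset\cF(\cA)(\tilde O)$ is not split;
\item[(ii)] if $g\in G(\cA)$ projects to $g_\phi$ with $e^{i\phi}\ne1$, no unitary in $\cF(\cA)(\tilde O)$ implements $g$ on $\cF(\cA)(O)$.
\end{itemize}
The same statements hold for $\cF$ in place of $\cF(\cA)$.
\end{Theorem}

\begin{proof}
The properties of $\cA$ were established in proposition~\ref{prop:DR} and theorem~\ref{thm:nuclear}. We identify $\cF$ with $\cF(\cA)^L$. On the algebra of each double cone this identification is a normal isomorphism, and it preserves the vacuum state. Choose a double cone $O_2\subset\tilde O'$. Since $\cF$ consists of Bose fields, $\cF(O_2)$ commutes with $\cF(\cA)(\tilde O)$.

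If $\cN$ were an intermediate type I factor, we would have $\cF(O)\subset\cN$ and $\cF(O_2)\subset\cN'$. The tensor product of the restrictions of the vacuum to $\cN$ and $\cN'$ would then be a normal state extending the first functional of proposition~\ref{prop:singular}. If $u$ were a unitary as in (ii), it would commute with $\cF(O_2)$, and $\omega\circ\Ad u$ would be a normal state extending the second functional. Both are impossible. The same reasoning applies to $\cF$ itself.
\end{proof}

\begin{Remark}
In this model, for every $O_1\Subset O_2$,
\begin{equation*}
\chi_k(O_1,O_2)>0\quad\text{for all }k,\qquad\lim_{k\to\infty}\chi_k(O_1,O_2)^{1/k}=0 .
\end{equation*}
Indeed, by theorem~\ref{thm:nuclear} the vacuum and the product state are both normal on the tensor product of $\cA_k(O_1)$ and $\cA_k(O_2')$, and the product state is faithful. So they are not orthogonal. The second statement follows from theorem~\ref{thm:main}, lemma~\ref{lem:overlap} and~\eqref{eq:implication}. Thus the condition in theorem~\ref{thm:criterion} cannot be weakened to the split property of all the cluster limits.
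\end{Remark}

\section{Final comments}\label{sec:final}

The factor $k^2$ in~\eqref{eq:nuclear} shows the mechanism behind theorem~\ref{thm:main}. An observable can distribute a pair of opposite charges among any two of the $k$ regions, and gauge invariance hides the number of species that could carry them. Theorem~\ref{thm:criterion} says that some violation of extensivity of this kind is present whenever the field net fails to be split. In particular, the split hypothesis on the fields in the quantum Noether theorem of~\cite{Dop,DL,BDoL} cannot simply be moved to the observables. The same caution applies where the split property of a canonical field net is assumed, as for the scaling limit nets in~\cite[sec.\ 4]{CM}.

\medskip
Two special cases of~\eqref{eq:question} are not decided here. The gauge group of our example is not a Lie group, and we do not know whether the split property of $\cA$ alone suffices when $G(\cA)$ is a compact Lie group. Also, the exponent in~\eqref{eq:nuclear} is polynomial in $r$, but it is not proportional to the volume, as in the original condition of Buchholz and Wichmann~\cite{BW}. In view of corollary~\ref{cor:mutual} it is natural to ask whether that stronger condition on $\cA$ implies the split property of $\cF(\cA)$. Our argument does not show this, since it lets the distance between the regions tend to infinity before their number does.

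\end{document}
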